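# Sharp bounds on the bias from unmeasured confounding with multiple treatments and a binary outcome

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu et al. (2020) wrote the bias of a pairwise effect among multiple treatments as a linear combination of unidentified confounding functions. Their formula does not say which biases a confounder of given strength can produce. We answer this question under Rosenbaum's sensitivity model. For a binary outcome and any number of treatments, we obtain the exact range of the bias by maximizing an explicit function of two variables. With two treatments the range has a closed form. The existing bounds for this model treat each potential outcome separately. We show that they are never attained with three or more treatments, that they are attained at only one observed odds ratio with two, and that they can overstate the largest bias by a factor of up to two. For arbitrary real outcomes we give a finite-dimensional description of the joint identified set of all treatment means. We also prove that sharp bounds for contrasts involving all treatments are NP-hard to compute.

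## 1. Introduction

### 1.1 Overview and objectives

Observational studies often compare three or more treatments without recording everything that guided the choice among them. Hu et al. (2020) consider robotic-assisted surgery (RAS), open thoracotomy (OT) and video-assisted thoracic surgery (VATS) for lung cancer. Their SEER-Medicare data omit preoperative lung function, which influences both the operation chosen and the risk of complications. Their Theorem 2.1 expresses the resulting bias through confounding functions, to which the analyst assigns priors.

The confounding functions are linked, because the same unmeasured variables generate all of them. A confounder that distorts one treatment mean as much as possible generally cannot do the same to another. In this article we account for this dependence exactly, and so turn the bias formula into a sharp bound.

Section 2 states the results, Section 3 gives numerical illustrations, and Section 4 discusses what remains open. Proofs are in the Appendix.

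### 1.2 Bounded departures from ignorability

We use the model of Rosenbaum (1987, 2002). Two individuals with the same measured covariates may differ by at most a factor $\Gamma$ in their odds of receiving one treatment rather than another. The unmeasured confounder may have any dimension and any effect on the outcome. For non-binary treatments, this is the model of Dalal and Tchetgen Tchetgen (2025) with a constant sensitivity function.

### 1.3 Overview of existing sensitivity analysis approaches

The confounding function approach goes back to Robins (1999). Hu et al. (2020) developed it for multiple treatments, and Lu and Ding (2023) gave efficient, doubly robust estimators for a ratio version. In this approach the analyst supplies the confounding functions.

The closest work on bounds is Yadlowsky et al. (2022). For two treatments they obtain the sharp bound on each potential outcome mean under Rosenbaum's model. They subtract these bounds to bound the treatment effect, and note that the result need not be optimal. Dalal and Tchetgen Tchetgen (2025) extend the bounds on individual means to continuous treatments.

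Under the different, marginal model of Tan (2006), subtraction is sharp for two treatments (Dorn and Guo, 2023). Basit et al. (2023) and Frauen et al. (2023) extend that model to multiple treatments. Qi and Xiong (2026) show that subtraction can fail when several environments with fixed limits on selection are combined. Randomization inference in matched studies is a separate problem, for which Zhang, Small and Heng (2024) give a hardness result with continuous exposures and outcomes.

To our knowledge, the sharp population bound on a treatment effect under Rosenbaum's model has not previously been determined, even for two treatments.

## 2. Sensitivity analysis for unmeasured confounding

### 2.1 Notation, definitions and assumptions

Let $A\in\{1,\dots,J\}$ be the treatment, $X$ the measured covariates, and $Y(1),\dots,Y(J)$ the potential outcomes. Until Section 2.4 we condition on $X=x$ and suppress $x$. Write
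$$p_j=\mathbb P(A=j),\qquad \mu_j=\mathbb E[Y\mid A=j],\qquad \bar\mu_j=1-\mu_j,\qquad \theta_j=\mathbb E[Y(j)].$$
Fix $\Gamma>1$ and assume:

- **(A1)** Consistency: $Y=Y(A)$.
- **(A2)** Overlap: $p_j>0$ for every $j$.
- **(A3)** Bounded confounding: there is a variable $U$ with $(Y(1),\dots,Y(J))\perp\!\!\!\perp A\mid U$, and $e_j(u)=\mathbb P(A=j\mid U=u)$ satisfies
$$e_j(u)e_k(u')\le \Gamma\, e_j(u')e_k(u)\qquad\text{for all }j,k,u,u'.$$

A value is *attainable* if it arises from a joint law that satisfies (A1)–(A3) and reproduces the observed law.

We compare treatments 1 and 2, and put $\tau=\theta_1-\theta_2$ and $q=1-p_1-p_2$. The confounding functions are $c(j,k)=\mathbb E[Y(j)\mid A=j]-\mathbb E[Y(j)\mid A=k]$. The formula of Hu et al. (2020) is
$$\text{Bias}=\mu_1-\mu_2-\tau=\sum_k p_k\{c(1,k)-c(2,k)\}.\tag{1}$$

Except in Theorem 2.3, $Y$ is binary and $0<\mu_1,\mu_2<1$. Let $g(v)=\Gamma v/\{1+(\Gamma-1)v\}$, the map that multiplies odds by $\Gamma$. For probability vectors on a finite set, write $P\sim P'$ if
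$$P(r)P'(r')\le\Gamma P(r')P'(r)\qquad\text{for all }r,r'.$$
Equivalently, $P$ and $P'$ have the same support, and $P'/P$ varies there by a factor of at most $\Gamma$.

### 2.2 Sharp bias bounds for pairwise effects with multiple treatments

For $s=(s_1,s_2)\in[0,\mu_1]\times[0,\bar\mu_2]$ and $\ell>0$, put
$$\alpha=\mu_1-s_1,\qquad \beta=\bar\mu_2-s_2,\qquad t_1=\bar\mu_1-\Gamma\beta/\ell,\qquad t_2=\mu_2-\alpha\ell .$$
These quantities specify the laws of the response type $(Y(1),Y(2))$ in Table 1.

**Table 1.** Form of the worst-case laws in the two compared groups.

| Type | $10$ | $11$ | $00$ | $01$ |
|---|---|---|---|---|
| $A=1$ | $s_1$ | $\alpha$ | $\Gamma\beta/\ell$ | $t_1$ |
| $A=2$ | $s_2$ | $\alpha\ell$ | $\beta$ | $t_2$ |

Let $I(s)$ be the set of $\ell>0$ satisfying
$$s_2\le \ell s_1\le\Gamma s_2,\qquad t_2\le \ell t_1\le\Gamma t_2.\tag{2}$$
It is empty if exactly one of $s_1,s_2$ is zero. Otherwise it is the possibly empty interval $[\ell_-,\ell_+]$, where
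$$\ell_-=\max\Big\{\frac{s_2}{s_1},\frac{\mu_2+\Gamma\beta}{\bar\mu_1+\alpha}\Big\},\qquad 
\ell_+=\Gamma\min\Big\{\frac{s_2}{s_1},\frac{\mu_2+\beta}{\bar\mu_1+\Gamma\alpha}\Big\},$$
and $s_2/s_1$ is omitted when $s=0$. Let $\ell_0$ be the positive root of
$$\alpha s_1\ell^2+(\bar\mu_1s_2-\mu_2s_1)\ell-\Gamma\beta s_2=0,$$
when there is exactly one. Put $C(s)=\{\ell_-,\ell_0,\ell_+\}\cap I(s)$.

Finally, let $m=\min(s_1t_2,s_2t_1)$ and $M=\max(s_1t_2,s_2t_1)$, and define
$$V=\begin{cases}
\dfrac{\Gamma s_1s_2-M}{\Gamma s_1s_2+\mu_2s_1+\bar\mu_1s_2-m}, & s\ne0\text{ and }M\le\Gamma s_1s_2,\\[2ex]
0,& s=t=0,\\[1ex]
\dfrac{\Gamma m-t_1t_2}{t_1t_2+\Gamma(\mu_1t_2+\bar\mu_2t_1-M)}, &\text{otherwise.}
\end{cases}\tag{3}$$

**Theorem 2.1.** *For every $J\ge2$, the attainable values of the bias (1) form exactly the interval*
$$[\mu_1-\mu_2-\tau^+,\ \mu_1-\mu_2-\tau^-],$$
*where*
$$\tau^+=\max_{s\in[0,\mu_1]\times[0,\bar\mu_2]}\ \max_{\ell\in C(s)}\ \{p_1(s_1-t_1)+p_2(s_2-t_2)+qV\}\tag{4}$$
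*and $\tau^-(\mu_1,\mu_2)=-\tau^+(\bar\mu_1,\bar\mu_2)$. Every value in the interval is attained by a confounder with at most four levels.*

*Remark 1.* Hu et al. (2020) stress that treatments outside the compared pair contribute to the bias. Theorem 2.1 shows that they affect its range only through their total probability $q$. Their number and their observed outcomes are irrelevant.

Let $B=\tau^+-(\mu_1-\mu_2)$ be the size of the largest downward bias. Bounding the two means separately gives
$$B_{\rm sep}=(1-p_1)\{g(\mu_1)-\mu_1\}+(1-p_2)\{\mu_2-g^{-1}(\mu_2)\}.$$
For $J=2$ this is the bound of Yadlowsky et al. (2022). For $J\ge3$ it is the discrete analogue of the bound of Dalal and Tchetgen Tchetgen (2025).

**Theorem 2.2.**

1. *$B=B_{\rm sep}$ if and only if $J=2$ and $\mu_2=g(\mu_1)$.*
2. *$B_{\rm sep}/2\le B\le B_{\rm sep}$, and the constant $1/2$ cannot be increased.*
3. *Suppose $\mu_1<\mu_2$. Let $R=\mu_2\bar\mu_1/(\mu_1\bar\mu_2)$ be the observed odds ratio, and let $\Gamma^*=\inf\{\Gamma:\tau^+\ge0\}$. Then $\sqrt R\le\Gamma^*\le R$. Moreover, $\Gamma^*=R$ when $J=2$, and $\Gamma^*\to\sqrt R$ as $q\to1$.*

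*Remark 2.* By part 3, a commonly used third treatment can reduce the confounding needed to explain away an effect from $R$ to nearly $\sqrt R$. A two-group sensitivity analysis can therefore overstate the robustness of a population effect.

*Remark 3.* A binary confounder attains the bound when $J=2$ (Theorem 2.3). It need not do so when $J=3$, as shown after the proof of Theorem 2.2.

### 2.3 General outcomes and general contrasts

Let $Y$ be real valued with finite means, and let $F_j^{-1}$ be its quantile function given $A=j$. For $0<v<1$ define
$$\delta_j(v)=\frac1v\int_{1-v}^1F_j^{-1}-\frac1{1-v}\int_0^{1-v}F_j^{-1}.$$
This is the mean of the top fraction $v$ of outcomes minus the mean of the rest.

Consider probability vectors $\pi_1,\dots,\pi_J$ on $N_J=\binom{2J-2}{J-1}$ points, with $\pi_j\sim\pi_k$ for all $j,k$. Put $\bar\pi=\sum_kp_k\pi_k$. Let $G_j^{-1}$ be the quantile function of $\bar\pi(U)/\pi_j(U)$ when $U$ has law $\pi_j$.

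**Theorem 2.3.** *The set of attainable vectors $(\theta_1,\dots,\theta_J)$ is the union, over all such $\pi_1,\dots,\pi_J$, of the boxes*
$$\prod_{j=1}^J\Big[\int_0^1F_j^{-1}(v)G_j^{-1}(1-v)\,dv,\ \int_0^1F_j^{-1}(v)G_j^{-1}(v)\,dv\Big].$$
*When $J=2$, the sharp upper bound on $\tau$ is*
$$\tau^+=\mu_1-\mu_2+\max_{0<v<1}\{g(v)-v\}\{p_2\delta_1(v)+p_1\delta_2(g(v))\}.\tag{5}$$

For fixed $v$, formula (5) uses the quantile threshold construction of Dorn and Guo (2023), with unequal limits on selection. Tan (2022) relates such limits to Rosenbaum's model for a single mean. In (5), one value of $v$ must serve both means.

**Corollary 2.4.** *Let $J=2$ and let $Y$ be binary. Put $r_1=\Gamma/(\Gamma\mu_1+\bar\mu_1)$ and $r_2=\Gamma\bar\mu_2+\mu_2$. If $\Gamma\mu_1\bar\mu_2\ge\bar\mu_1\mu_2$, then*
$$\tau^+=p_1\mu_1+p_2\bar\mu_2-\frac{p_2\bar\mu_1r}{\Gamma}-\frac{p_1\mu_2}{r},\qquad r=\operatorname{median}\Big\{r_1,\ r_2,\ \sqrt{\frac{\Gamma p_1\mu_2}{p_2\bar\mu_1}}\Big\}.$$
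*Otherwise,*
$$\tau^+=-p_1\bar\mu_1-p_2\mu_2+\max_{r\in\{r_1,r_2\}}\Big\{p_2\mu_1r+\frac{\Gamma p_1\bar\mu_2}{r}\Big\}.$$

One would like an equally tractable bound for every contrast. The next result rules this out unless P = NP. It concerns $\Delta=\sum_jp_j\theta_j-\mathbb E[Y]$, the effect of replacing the observed allocation by a random allocation with the same treatment shares.

**Theorem 2.5.** *Given $J$ and rational $p_1,\dots,p_J$, $\Gamma$ and $D$, it is NP-hard to decide whether some attainable $\Delta$ is at least $D$. This holds even for a binary outcome with every $\mu_j=1/2$.*

### 2.4 Adjusted causal effect estimates

We now restore $X$ and impose (A1)–(A3) at every $x$.

**Theorem 2.6.** *The attainable values of $\mathbb E[Y(1)-Y(2)]$ form exactly the interval $[\mathbb E\tau^-(X),\mathbb E\tau^+(X)]$. The same holds for averages over the sample covariate values. Moreover,*
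$$|\tau^\pm(p,\mu)-\tau^\pm(p',\mu')|\le\|p-p'\|_1+\Gamma\big(|\mu_1-\mu_1'|+|\mu_2-\mu_2'|\big).$$

**Algorithm 1.**

1. Estimate $p_j(x)$, $\mu_1(x)$ and $\mu_2(x)$.
2. For each individual, compute $\tau^\pm$ from (4), or from Corollary 2.4 if $J=2$.
3. Average each endpoint over individuals.

By Theorem 2.6, the estimated endpoints are consistent whenever the average absolute errors in step 1 tend to zero. The maximization in step 2 must be global. A finite grid gives attainable values and may understate the width of the interval.

## 3. Numerical illustrations

**Two treatments.** Take $p_1=p_2=\mu_1=\mu_2=1/2$ and $\Gamma=4$. Corollary 2.4 gives $r=2$ and the sharp interval $[-0.25,0.25]$. Separate bounds give $[-0.30,0.30]$. Thus, under (A3), the symmetry $Y(2)\overset d=1-Y(1)$ mentioned by Yadlowsky et al. (2022) does not by itself make subtraction sharp.

**Three surgical approaches.** Hu et al. (2020) report group sizes of 396 (RAS), 5002 (OT) and 6582 (VATS). The reported respiratory complication rates are 0.301 for RAS and 0.333 for OT. For illustration only, we treat these unadjusted figures as the population values of a single stratum.

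A two-group analysis of RAS against OT gives $\Gamma^*=R\approx1.16$. With VATS included, construction (8) in the Appendix attains $\tau\approx0.0007$ at $\Gamma=1.12$. At $\Gamma=1.10$, the separate bound gives $\tau\le-0.0001$. Hence $1.10\le\Gamma^*\le1.12$.

## 4. Discussion

Theorem 2.1 gives the exact range of the bias formula of Hu et al. (2020) for a confounder of given strength. Theorem 2.3 describes the joint identified set for arbitrary outcomes, and Theorem 2.5 shows that optimizing over that set is hard in general.

Three limitations remain. First, for $J\ge3$ we have not reduced the two-variable maximization (4) to a closed form. Second, Theorem 2.6 gives consistency but not root-$n$ confidence intervals, and the maxima in our bounds can make them nondifferentiable. Third, the hardness reduction uses values of $\Gamma$ close to one. It does not exclude efficient approximation, or an efficient algorithm for a fixed $\Gamma$.

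## Appendix: Proofs of theorems

### Proof of Theorem 2.1

*Step 1: reduction to three laws.* We work with response types, as in Balke and Pearl (1997). Let $P_k$ be the law of $(Y(1),Y(2))$ given $A=k$, and put $d(P)=P(10)-P(01)$.

If $\kappa(r\mid u)$ is the law of the type given $U=u$, then $P_k(r)=p_k^{-1}\mathbb E[\kappa(r\mid U)e_k(U)]$. Multiply the inequality in (A3) by $\kappa(r\mid u)\kappa(r'\mid u')$ and integrate over $u$ and $u'$. This gives $P_j\sim P_k$. The inequalities defining $\sim$ are linear in each argument, so $Q=q^{-1}\sum_{k\ge3}p_kP_k$ satisfies $Q\sim P_1$ and $Q\sim P_2$. If $J=2$, take $Q=P_1$. Then
$$\tau=p_1d(P_1)+p_2d(P_2)+q\,d(Q).\tag{6}$$

Conversely, take any three laws that are pairwise related by $\sim$ and have $P_1(Y(1)=1)=\mu_1$ and $P_2(Y(2)=1)=\mu_2$. Let $U=(Y(1),Y(2))$ have law $P_1$ in group 1, $P_2$ in group 2, and $Q$ in every other group. For $k\ge3$, let $Y(k)$ be an independent Bernoulli$(\mu_k)$ variable. Then (A3) holds and the observed law is reproduced. So the attainable values of $\tau$ are exactly the values of (6) over a compact set of triples.

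The relation $P\sim P'$ is equivalent to $P'\le bP$ and $P\le b'P'$ for some $b,b'\ge1$ with $bb'\le\Gamma$. It is therefore preserved when all three laws are mixed, with a common weight, with Bernoulli$(\mu_1)\otimes$Bernoulli$(\mu_2)$. Hence the attainable values form a closed interval containing $\mu_1-\mu_2$. Replacing $Y$ by $1-Y$ gives the formula for $\tau^-$. It remains to maximize (6).

We will use the following *symmetry*. Exchange groups 1 and 2, and replace $(Y(1),Y(2))$ by $(1-Y(2),1-Y(1))$. This preserves (6), fixes types $10$ and $01$, and exchanges types $11$ and $00$. In Table 1 it exchanges the subscripts of $s$ and of $t$, exchanges $\alpha$ and $\beta$, and sends $\ell$ to $\Gamma/\ell$.

*Step 2: optimizing $Q$.* Fix $P_1\sim P_2$, and let $V$ be the largest value of $d(Q)$. Whenever the denominators are positive, put
$$K(r)=\max_{i=1,2}\frac{P_i(r)}{P_i(10)},\qquad H(r)=\min_{i=1,2}\frac{P_i(r)}{P_i(01)}.$$
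Every feasible $Q$ satisfies $Q(r)/Q(10)\ge K(r)/\Gamma$ and $Q(r)/Q(01)\le\Gamma H(r)$.

Let $Q_K$ be proportional to $\Gamma$ at $10$ and to $K(r)$ elsewhere. Let $Q_H$ be proportional to $1$ at $01$ and to $\Gamma H(r)$ elsewhere. Both are feasible. Indeed, before normalization, $Q_K(r)P_i(10)/P_i(r)$ and $Q_H(r)P_i(01)/P_i(r)$ lie in $[1,\Gamma]$ on the support. Their values of $d$ are
$$V_{\rm I}=\frac{\Gamma-K(01)}{\Gamma+\sum_{r\ne10}K(r)},\qquad V_{\rm II}=\frac{\Gamma H(10)-1}{1+\Gamma\sum_{r\ne01}H(r)}.\tag{7}$$
So each of these, when defined, is a lower bound on $V$. There are three cases.

- **Case I:** type $10$ is in the support and $K(01)\le\Gamma$. Wherever $d(Q)\ge0$, it is nonincreasing in each ratio $Q(r)/Q(10)$. Since $Q_K$ minimizes all these ratios, $V=V_{\rm I}\ge0$.
- **Case II:** type $01$ is in the support and Case I fails. Then $\Gamma H(10)<1$, so every feasible $Q$ has $d(Q)<0$. In this region $d(Q)$ increases with each ratio $Q(r)/Q(01)$. Hence $V=V_{\rm II}$.
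- **Case III:** neither type is in the support. Then $V=0$.

*Step 3: a maximizer has the form of Table 1.* Take a maximizer of (6), and put $L=P_2/P_1$ on the support. We first claim that, among types in the support,
$$L(00)\le L(r)\le L(11)\qquad\text{for }r\in\{10,01\}.$$
By the symmetry, it suffices to prove the right-hand inequality.

Suppose $L(10)>L(11)$. Move a small amount of $P_1$-mass from $11$ to $10$. This preserves $\mu_1$ and strictly increases $d(P_1)$. It brings the two ratios closer, so it preserves $P_1\sim P_2$. It also does not decrease $V$:

- In Case I, no $K(r)$ increases.
- In Case II with $L(11)<L(01)$, $H(11)$ is unchanged and $H(10)$ does not decrease.
- In Case II with $L(11)\ge L(01)$, both $H(10)$ and $H(11)$ are attained at $i=1$. Thus $H(10)$ gains what $H(11)$ loses, and $V_{\rm II}$ increases.

This contradicts optimality.

Suppose instead that $L(01)>L(11)$. Move a small amount of $P_2$-mass from $01$ to $11$. Again feasibility is preserved, $d(P_2)$ strictly increases, and $V$ does not decrease:

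- In Case II, no $H(r)$ decreases.
- In Case I with $L(11)<L(10)$, $K(11)$ is unchanged and $K(01)$ does not increase.
- In Case I with $L(11)\ge L(10)$, both $K(01)$ and $K(11)$ are attained at $i=2$. Thus $K(01)$ loses what $K(11)$ gains, and $V_{\rm I}$ increases.

This proves the claim.

Next we show that $L(11)=\Gamma L(00)$ if both types are in the support. Suppose $L(11)<\Gamma L(00)$. In Cases I and II, the claim puts every ratio in $[L(00),L(11)]$, so all small transfers within the support preserve $\sim$. The first transfer above improves (6) in Case I, and the second improves it in Case II.

In Case III, (6) equals zero. Move $P_1$-mass $\varepsilon$ from $11$ to $10$, and move $P_2$-mass $\varepsilon\sqrt{L(11)L(00)}$ from $00$ to $10$. For small $\varepsilon$, the ratio $L(11)/L(00)$ then lies in $(1/\Gamma,\Gamma)$, and $L(10)$ is within a factor $\Gamma$ of both. The new pair is feasible. Type $01$ is still absent, so (6) is positive, a contradiction.

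Now let $\ell=L(11)$ if $11$ is in the support. Failing that, let $\ell=\Gamma L(00)$ if $00$ is in the support, and otherwise let $\ell=\max L$. Then
$$P_2\le\ell P_1\le\Gamma P_2,$$
with equality on the left at $11$ and on the right at $00$. This is Table 1 subject to (2).

Conversely, (2) implies $t_1,t_2\ge0$ and makes the rows of Table 1 a feasible pair. For this pair,
$$K(11)=\frac{\alpha\ell}{s_2},\quad K(00)=\frac{\Gamma\beta}{\ell s_1},\quad H(11)=\frac{\alpha}{t_1},\quad H(00)=\frac{\beta}{t_2}.$$
Substitution in (7) gives (3). This proves (4) with $I(s)$ in place of $C(s)$.

*Step 4: three values of $\ell$ suffice.* Fix $s$ with $\ell_-<\ell_+$. Then $t_1,t_2>0$ throughout $I(s)$. Otherwise both inequalities for $t$ in (2) would be equalities at some $\ell$, forcing $\ell_+\le\ell\le\ell_-$.

The function $s_1t_2-s_2t_1$ of $\ell$ is constant or strictly decreasing. In the latter case it can vanish only at $\ell_0$. So $C(s)$ cuts $I(s)$ into at most two intervals, on each of which this function does not change sign. By the symmetry, it suffices to consider such an interval $\mathcal I$ with $s_1t_2\ge s_2t_1$, and to show that the objective is maximized at an endpoint of $\mathcal I$.

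The first part of the objective,
$$h=p_1(s_1-t_1)+p_2(s_2-t_2)=\text{const}+p_1\Gamma\beta/\ell+p_2\alpha\ell,$$
is convex both in $\ell$ and in $1/\ell$. On $\mathcal I$,
$$V_{\rm I}=\frac{\Gamma s_2-t_2}{\Gamma s_2+\mu_2+\Gamma\beta s_2/(s_1\ell)},\qquad 
V_{\rm II}=\frac{\Gamma s_2-t_2}{t_2+\Gamma\bar\mu_2+\Gamma\alpha t_2/t_1}.$$

Where $t_2\le\Gamma s_2$, we have $V=V_{\rm I}$. Its numerator and the reciprocal of its denominator are nonnegative, nonincreasing, convex functions of $1/\ell$. Hence $V$ is convex in $1/\ell$ there.

Where $t_2\ge\Gamma s_2$, we have $V=V_{\rm II}$, and we show that it is convex in $\ell$. It is constant if $\alpha=0$. Otherwise $y=t_2$ is a nonconstant affine function of $\ell$. Put $y_0=\Gamma s_2$ and $y^*=\mu_2-\Gamma\alpha\beta/\bar\mu_1$. Then $t_1=\bar\mu_1(y^*-y)/(\mu_2-y)$, so $0\le y_0\le y<y^*$. The denominator of $V_{\rm II}$ has the form
$$D(y)=c_0+c_1y+\frac{c_2y}{y^*-y},\qquad c_0,c_1>0,\quad c_2\ge0.$$
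If $c_2=0$, then $(y_0-y)/D(y)$ is a constant plus a positive multiple of $1/(c_0+c_1y)$, which is convex.

If $c_2>0$, then $D'>0$ on each side of $y^*$, and $D$ has two simple roots, $z_1<0$ and $z_2>y^*$. Partial fractions give
$$V_{\rm II}=\text{const}+\frac{y_0-z_1}{D'(z_1)}\cdot\frac1{y-z_1}+\frac{z_2-y_0}{D'(z_2)}\cdot\frac1{z_2-y}.$$
Both coefficients are positive, so this is convex as well.

The maximum on $\mathcal I$ is therefore attained at an endpoint, or at an interior point $\ell^*$ where the two pieces meet. Suppose it is attained at $\ell^*$. Since $V\ge V_{\rm I}$ on $\mathcal I$, with equality at $\ell^*$, the smooth function $h+qV_{\rm I}$ is also maximized at $\ell^*$. Its derivative therefore vanishes there.

On the piece $\ell\ge\ell^*$, this function equals the objective and is convex in $1/\ell$. So $\ell^*$ minimizes the objective on that piece, and the right endpoint of $\mathcal I$ is also a maximizer. ∎

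### Proof of Theorem 2.2

We use the triples from Step 1 above. If $P\sim P_1$, then $P(Y(1)=1)\le g(\mu_1)$. Equality forces $P/P_1\propto\Gamma^{Y(1)}$ on the support. This is because the odds ratio is a quotient of two averages of $P/P_1$, which varies by a factor of at most $\Gamma$.

Likewise, $P\sim P_2$ implies $P(Y(2)=1)\ge g^{-1}(\mu_2)$, with equality only if $P_2/P\propto\Gamma^{Y(2)}$. These inequalities give $B\le B_{\rm sep}$.

*Part 1.* Suppose $q>0$ and $B=B_{\rm sep}$. Then $P_2$ and $Q$ are both proportional to $\Gamma^{Y(1)}P_1$, so $Q=P_2$. This contradicts $Q(Y(2)=1)=g^{-1}(\mu_2)<\mu_2$.

If $J=2$, equality forces $\Gamma^{Y(1)}\propto\Gamma^{Y(2)}$. Neither outcome is constant, so $Y(1)=Y(2)$ and $\mu_2=g(\mu_1)$. Conversely, if $\mu_2=g(\mu_1)$, then taking $Y(1)=Y(2)$ attains $B_{\rm sep}$.

*Part 2.* Give $Y(1)$ risk $g(\mu_1)$ in every group other than group 1, and let $Y(2)$ be an independent Bernoulli$(\mu_2)$ variable. This attains the first summand of $B_{\rm sep}$. The second is attained in the same way, so $B\ge B_{\rm sep}/2$.

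For optimality of the constant, take $p_1=p_2=1/2$, $\mu_1=\varepsilon$ and $\mu_2=1-\varepsilon$. For any feasible pair, put $r=\max P_2/P_1\in[1,\Gamma]$. Then $P_2\le rP_1$ and $P_1\le(\Gamma/r)P_2$. Hence
$$B\le\frac\varepsilon2\max_{1\le r\le\Gamma}\Big(r+\frac\Gamma r-2\Big)=\frac{\varepsilon(\Gamma-1)}2,$$
whereas $B_{\rm sep}/\varepsilon\to\Gamma-1$ as $\varepsilon\to0$.

*Part 3.* If $\Gamma=R$, then $Y(1)=Y(2)$ is feasible, so $\Gamma^*\le R$. If $\Gamma\le\sqrt R$, then
$$\theta_1<g(\mu_1)\le g^{-1}(\mu_2)<\theta_2,$$
so $\Gamma^*\ge\sqrt R$. If $\Gamma<R$, the opening inequalities make $d(P_1)$ and $d(P_2)$ negative. Hence $\Gamma^*=R$ when $J=2$.

For the limit, choose $Q$ with margins $g(\mu_1)$ and $g^{-1}(\mu_2)$ such that $Q(11)=0$ or $Q(00)=0$. Set
$$P_1\propto\Gamma^{-Y(1)}Q,\qquad P_2\propto\Gamma^{Y(2)}Q.\tag{8}$$
The required margins hold. Also $P_2/P_1\propto\Gamma^{Y(1)+Y(2)}$ varies by a factor of at most $\Gamma$, so the triple is feasible. It has $d(Q)=g(\mu_1)-g^{-1}(\mu_2)$, which is positive when $\Gamma>\sqrt R$. For such $\Gamma$, (6) is positive once $q$ is close enough to one. ∎

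To verify Remark 3, take $J=3$ and $g(\mu_1)\notin\{g^{-1}(\mu_2),\,1-g^{-1}(\mu_2)\}$. Suppose a binary $U$ attained $\tau^+$ for values of $q$ tending to one. By (8) and compactness, some model with binary $U$ would have $d(Q)=g(\mu_1)-g^{-1}(\mu_2)$.

Apply the equality conditions above to the laws of $(U,Y(1),Y(2))$, whose likelihood ratios depend only on $U$. They force each of $Y(1)$ and $Y(2)$ to equal $U$ or $1-U$. This contradicts the choice of margins.

### Proof of Theorem 2.3

By (A2) and (A3), every $e_j(u)$ is positive. The numbers $b_{jk}=\sup_ue_k(u)/e_j(u)$ satisfy $b_{jk}b_{kj}\le\Gamma$. Let $E$ be the polytope of probability vectors $e$ with $e_k\le b_{jk}e_j$ for all $j,k$. It contains every $e(u)$, and any two of its points satisfy the inequality in (A3).

A point of $E$ is a vertex exactly when the graph of its tight inequalities is connected. The same criterion describes the vertices of
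$$\{z\in\mathbb R^J/\mathbb R\mathbf 1:\ z_k-z_j\le\log b_{jk}\text{ for all }j,k\},$$
so taking logarithms matches the two vertex sets. A bounded polyhedron of this form has at most $\binom{2J-2}{J-1}$ vertices (Develin and Sturmfels, 2004, Proposition 19; see also Joswig and Kulas, 2008).

Triangulate $E$ to write $e(u)=\sum_iw_i(u)e^{(i)}$, where the $e^{(i)}$ are its vertices and the $w_i$ are measurable convex weights. Given $U$ and the potential outcomes, draw $U'=i$ with probability $w_i(U)$. Then draw $A$ from $e^{(U')}$. The joint law of $A$ and the potential outcomes is unchanged, and $U'$ satisfies (A3). So $N_J$ levels suffice.

For a finite confounder with law $\pi_j$ in group $j$, the inequality in (A3) says exactly that $\pi_j\sim\pi_k$ for all $j,k$. Given these laws, the only restriction on the conditional law of $Y(j)$ given $U$ is that its mixture under $\pi_j$ equal $F_j$. These conditional laws can be chosen separately for each $j$, and
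$$\theta_j=\mathbb E_{\pi_j}\big[Y(j)\,\bar\pi(U)/\pi_j(U)\big].$$
This is linear in the coupling of $\pi_j$ and $F_j$. By the Hardy–Littlewood rearrangement inequality, its extremes occur at the oppositely ordered and similarly ordered couplings. Mixtures give all intermediate values, which proves the first assertion.

For $J=2$, first enlarge $b_{12}$ until $b_{12}b_{21}=\Gamma$. Then $U$ is binary and can be labelled so that $\pi_1(1)=v$ and $\pi_2(1)=g(v)$. The effect is largest when the highest outcomes in each group have $U=1$. In that case
$$\theta_1-\mu_1=p_2\{g(v)-v\}\delta_1(v),\qquad \mu_2-\theta_2=p_1\{g(v)-v\}\delta_2(g(v)).$$
The sum is continuous and nonnegative. By integrability it tends to zero as $v\to0$ or $v\to1$. So its maximum is attained, and (5) follows. ∎

### Proof of Corollary 2.4

For a binary outcome, $\delta_j(v)=\min\{\mu_j/v,\ \bar\mu_j/(1-v)\}$. With $r=g(v)/v\in(1,\Gamma)$, the function maximized in (5) becomes
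$$p_2\min\{\mu_1(r-1),\ \bar\mu_1(1-r/\Gamma)\}+p_1\min\{\mu_2(1-1/r),\ \bar\mu_2(\Gamma/r-1)\}.$$
The first term increases up to $r_1$ and then decreases. The second does the same around $r_2$. So the maximum lies between $r_1$ and $r_2$.

Direct expansion shows that $r_1\le r_2$ exactly when $\Gamma\mu_1\bar\mu_2\ge\bar\mu_1\mu_2$. In that case, on $[r_1,r_2]$ the function is
$$p_2\bar\mu_1(1-r/\Gamma)+p_1\mu_2(1-1/r),$$
which is concave and is maximized at the stated median. Otherwise, on $[r_2,r_1]$ it is
$$p_2\mu_1(r-1)+p_1\bar\mu_2(\Gamma/r-1),$$
which is convex and is maximized at an endpoint. Adding $\mu_1-\mu_2$ gives both formulas. ∎

### Proof of Theorem 2.5

We reduce from PARTITION (Karp, 1972). This problem asks whether positive integers $w_1,\dots,w_J$ with total $W$ can be split into two sets of equal sum. Set
$$p_j=\frac{w_j}W,\qquad \mu_j=\frac12,\qquad \varepsilon=\frac1{5W^2},\qquad \Gamma=1+\varepsilon,\qquad D=\frac{\varepsilon}{8\Gamma},$$
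and write $p(S)=\sum_{j\in S}p_j$.

*Suppose $p(S)=1/2$ for some $S$.* Let $U$ be binary, with $\mathbb P(U=1\mid A=j)$ equal to $1/2$ for $j\in S$ and to $\Gamma/(1+\Gamma)$ for $j\notin S$. For $j\in S$, put $Y(j)=U$. For $j\notin S$, put $Y(j)=1$ when $U=0$, and let $Y(j)=1$ with probability $\varepsilon/(2\Gamma)$ when $U=1$. Then (A3) holds, every $\mu_j=1/2$, and
$$\Delta=\frac{\varepsilon}{8(1+\Gamma)}+\frac{\varepsilon}{16\Gamma}\ge D.$$

*Suppose no such $S$ exists.* Then $p(S)\{1-p(S)\}\le(1-W^{-2})/4$ for every $S$. Let $P_j$ now denote the law of all the potential outcomes given $A=j$, with expectation $\mathbb E_j$. As in Step 1 of the proof of Theorem 2.1, $P_j\sim P_k$. Put $\bar P=\sum_kp_kP_k$ and $\xi_{jk}=Y(j)-Y(k)$. Then
$$\Delta=\sum_{j<k}p_jp_k(\mathbb E_k-\mathbb E_j)\xi_{jk}.$$

The function $P_k/P_j-1$ lies in an interval of length at most $\varepsilon$ that contains zero, and $P_j\le\Gamma\bar P$. So $(P_k-P_j)/\bar P$ lies in an interval of length at most $\Gamma\varepsilon$ that contains zero. Subtracting and adding its midpoint gives
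$$(\mathbb E_k-\mathbb E_j)\xi_{jk}\le\frac{\Gamma\varepsilon}2\big(\mathbb E|\xi_{jk}|+|\theta_j-\theta_k|\big).$$
Since $\bar P\le\Gamma P_j$, each $\theta_j$ lies within $\varepsilon/2$ of $1/2$. Also,
$$\sum_{j<k}p_jp_k|\xi_{jk}|=p(S)\{1-p(S)\}\qquad\text{for }S=\{j:Y(j)=1\}.$$
Using $\sum_{j<k}p_jp_k\le1/2$, we obtain
$$\Delta\le\frac{\Gamma\varepsilon}8(1-W^{-2}+2\varepsilon)=\frac{\Gamma\varepsilon}{8}(1-3\varepsilon)<D,$$
because $(1+\varepsilon)^2(1-3\varepsilon)<1$. ∎

### Proof of Theorem 2.6

Averaging the conditional bounds gives valid bounds. The feasible set of triples in (6) is compact and has a closed graph in $(\mu_1,\mu_2)$. Maximizers and minimizers can therefore be selected measurably in $x$. Using them at every $x$ attains the two endpoints. The mixing in Step 1, with a weight common to all $x$, attains every intermediate value.

The feasible triples do not depend on $p$, and $|d|\le1$. So replacing $p$ by $p'$ changes either endpoint by at most $\|p-p'\|_1$.

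To raise $\mu_1$ to $\mu_1'$, keep $U$ and independently change $Y(1)=0$ to $1$ with probability $(\mu_1'-\mu_1)/\bar\mu_1$. This preserves (A3). Since $1-\theta_1\le\Gamma\bar\mu_1$, it changes $\theta_1$ by at most $\Gamma(\mu_1'-\mu_1)$. Lowering $\mu_1$ and changing $\mu_2$ are handled in the same way. Applying these modifications to extremal models, in both directions, proves the inequality. ∎
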